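\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\l{\lambda}
\def\g{\gamma}
\def\si{{\sigma}}
\def\eps{\varepsilon}
\def\ka{\kappa}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\DIV}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Neither blow-up nor extinction]{Neither blow-up nor extinction
for the focusing Schr\"odinger equation with sublinear damping}
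\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing Schr\"odinger equation with a homogeneous sublinear
damping, for powers at which the undamped equation has blow-up. Carles and
Gallo asked whether blow-up or finite time extinction prevails. For
mass-supercritical powers, we show that there is a third possibility. On the
line, on the circle, and for the cubic equation on every compact
three-manifold, there are global solutions which never vanish: they approach a
ground state whose width shrinks according to a universal law. On the line,
every finite energy solution blows up, vanishes, or concentrates in infinite
time. For the one-dimensional mass-critical equation, the mass of the ground
state is the sharp threshold for extinction.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the focusing equation with sublinear damping
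\begin{equation}\label{nls}
i\d_t u+\Delta u+|u|^{2\si}u=-i\g\frac{u}{|u|^\alpha},\quad t\ge0,\ x\in M
\quad;\quad u_{\mid t=0}=u_0,
\end{equation}
with $\g>0$ and $0<\alpha\le1$. Throughout, $M$ is either the real line or a
smooth, compact, connected Riemannian manifold without boundary, of dimension
$d\le3$. We assume $\si\ge 2/d$, and $\si\le1$ if $d=3$. The focusing term can
make the solution singular in finite time, and the damping can make it zero in
finite time. We prove that for $\si>2/d$ the two effects can balance each other
forever.
\smallbreak

Extinction for this damping was discovered by Carles and Gallo \cite{CG}. They
proved it on compact manifolds without the focusing term, for $H^1$ data if
$d=1$ and $H^2$ data if $d=2,3$, and with the focusing term if $d=1$ and
$\si<2$. They left open the case where the undamped equation has blow-up, in
particular $d=1$ and $\si\ge2$, and they expected that each effect wins for
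some data. Later extinction results avoid this competition. There is no
focusing power in \cite{Be,BD}, while in \cite{CO} and in the recent work
\cite{BZZ}, blow-up is prevented by an additional damping of higher degree.
Blow-up in the presence of a linear damping is proved in \cite{Ts,OT} for
$\si>2/d$ and in \cite{Da} for $\si=2/d$; see \cite{AS} for a superlinear
damping.
\smallbreak

The third behavior is suggested by an ordinary differential equation. Let $Q$
be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{2\si+1}$ on $\R^d$,
and set
\[
Q_{\l,x_0}(x)=\l^{-1/\si}Q\Big(\frac{\dist(x,x_0)}{\l}\Big),\qquad
s_c=\frac d2-\frac1\si .
\]
On $\R^d$, the mass of $Q_{\l,x_0}$ is $\l^{2s_c}\|Q\|_{L^2}^2$. So if $s_c>0$,
a ground state which loses mass becomes narrower and taller, and the relative
damping rate $\g|u|^{-\alpha}$ decreases. Inserting $|u|=Q_{\l(t),x_0}$ into the
law $\frac{d}{dt}\int|u|^2=-2\g\int|u|^{2-\alpha}$, we find
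\begin{equation}\label{ode}
\frac{d}{dt}\l^{-\alpha/\si}=c_*\g,\qquad
c_*=\frac{2\alpha}{d\si-2}\,\frac{\int Q^{2-\alpha}}{\int Q^2}.
\end{equation}
The amplitude grows like $t^{1/\alpha}$, and the mass never reaches zero. For
other dampings, a ground state profile was observed numerically in \cite{FK},
and slowly varying approximate solitary waves are discussed in
\cite[\S7.4]{HM}.

There are three obstacles to a proof. The ground state is exponentially
unstable. The equation is irreversible, so the usual construction backward from
$t=\infty$ is not available. Finally, the damping is singular in the tail of
$Q$, so it cannot be linearized there. We deal with the last two points by
averaging the energy inequality over long intervals of rescaled time.

\begin{definition}[Weak solution]
A weak solution to \eqref{nls} on $[0,T[$ is a function
\[
u\in\mathcal C([0,T[;L^2(M))\cap L^\infty_{\rm loc}([0,T[;H^1(M))\cap
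L^{2-\alpha}_{\rm loc}([0,T[;L^{2-\alpha}(M))
\]
with $u(0)=u_0$, which satisfies the equation in the sense of distributions. If
$\alpha=1$, then $u/|u|$ stands for a measurable function of modulus at most
one, equal to $u/|u|$ where $u\ne0$.
\end{definition}

Each $u_0\in H^1(M)$ has a unique maximal weak solution
(Proposition~\ref{prop:cauchy}). Let $L_+=-\Delta+1-(2\si+1)Q^{2\si}$ and
$L_-=-\Delta+1-Q^{2\si}$. We use the following property of the undamped
equation on $\R^d$:
\begin{equation}\tag{H}\label{H}
\text{if }\nu\in\R\setminus\{0\},\ \ f,g\in H^2,\ \ L_+f=\nu g,\ \ L_-g=\nu f,
\quad\text{then }f=g=0.
\end{equation}
It holds for $d=1$ and all $\si>2$, by \cite[\S9]{KS} (see also \cite{CGP}). It
also holds for $d=3$ and $\si=1$: the gap property of $L_\pm$ \cite{CHS,LY1}
excludes $|\nu|\le1$ by \cite{Sc}, and $|\nu|>1$ is excluded in \cite{MS,LY2}.
Some of the three-dimensional proofs are computer assisted. We measure
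distances at scale $\l$ with the norm
\[
\|f\|_\l=\l^{-s_c}\big(\|f\|_{L^2(M)}^2+\l^2\|\nabla f\|_{L^2(M)}^2\big)^{1/2},
\]
for which $Q_{\l,x_0}$ has size of order one.

\begin{theorem}\label{theo:main}
Let $d=1$ and $\si>2$, or $d=3$ and $\si=1$. More generally, let $\si>2/d$ be
such that \eqref{H} holds. There exist $\delta,\ell_0>0$ with the following
property. For all $0<\ell\le\ell_0$, $x_0\in M$, and $f\in H^1(M)$ with
$\|f\|_\ell\le\delta^2$, there is $\tau\in]-\delta,\delta[$ such that the
solution to \eqref{nls} with
\[
u_0=(1+\tau)Q_{\ell,x_0}+f
\]
is global and never becomes zero. Moreover, for some
$\l(t),\theta(t),x(t)$, as $t\to\infty$,
\[
\big\|u(t)-e^{i\theta(t)}Q_{\l(t),x(t)}\big\|_{\l(t)}\to0,\qquad
\l(t)\sim(c_*\g t)^{-\si/\alpha}.
\]
\end{theorem}

\begin{remark}
No symmetry is assumed, and only one real parameter is adjusted. The asymptotic
law depends neither on $u_0$ nor on the geometry of $M$. For the cubic equation
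on a three-manifold with Coulomb friction ($\alpha=1$), it reads
\[
\|u(t)\|_{L^2}\sim\|Q\|_{L^2}(c_*\g t)^{-1/2},\qquad
\|\nabla u(t)\|_{L^2}\sim\|\nabla Q\|_{L^2}(c_*\g t)^{1/2}.
\]
\end{remark}

On the line, concentration in infinite time is the only alternative to blow-up
and extinction, for data of any size.

\begin{theorem}\label{theo:tri}
Let $M=\R$, $\si>2$ and $u_0\in H^1(\R)$. Exactly one of the following holds,
and each case occurs.
\begin{enumerate}
\item The solution blows up in finite time.
\item The solution is global, and $u(t)=0$ for all large $t$.
\item The solution is global and never becomes zero. There are $\mu,C>0$ such
that $\|u(t)\|_{L^2}\le Ct^{-\mu}$ and $\|\d_xu(t)\|_{L^2}\ge t^\mu/C$ for
$t\ge1$, and
\[
\limsup_{t\to\infty}\,t^{(\si-2)/(2\alpha)}\|u(t)\|_{L^2}>0 .
\]
\end{enumerate}
\end{theorem}

The last exponent is attained by the solutions of Theorem~\ref{theo:main}. So a
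global solution whose mass becomes negligible compared with theirs vanishes in
finite time. In the mass-critical case, we confirm the expectation of
\cite{CG}, with a sharp threshold.

\begin{theorem}\label{theo:crit}
Let $d=1$ and $\si=2$. If $u_0\in H^1(M)$ and
$\|u_0\|_{L^2}\le\|Q\|_{L^2}$, then the solution is global and vanishes in
finite time. For every $\delta>0$, there is $u_0\in H^1(M)$ with
$\|u_0\|_{L^2}^2<\|Q\|_{L^2}^2+\delta$ whose solution blows up in finite time.
\end{theorem}

\begin{remark}
For $\si>2$, all three behaviors also occur on the circle (see
Remark~\ref{rem:odd}). We do not prove the trichotomy for arbitrary data on a
compact manifold, nor the uniqueness of $\tau$ in Theorem~\ref{theo:main}. For
$\si=2$, we do not know whether every global solution vanishes.
\end{remark}

\section{Existence and uniqueness}\label{sec:cauchy}

We write $p=2-\alpha$, $\<f,g\>=\RE\int f\bar g$, and $z=z_1+iz_2$. Set
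\begin{gather*}
m(u)=\int|u|^2,\quad K(u)=\int|\nabla u|^2,\quad P(u)=\int|u|^{2\si+2},\quad
E=K-\frac{P}{\si+1},\\
m_\alpha(u)=\int|u|^p,\quad P_\alpha(u)=\int|u|^{2\si+p},\quad
D(u)=\frac{4(p-1)}{p^2}\int\big|\nabla|u|^{p/2}\big|^2,
\end{gather*}
with $D=0$ if $p=1$. Since $7/3\le2\si+p<2\si+2$, we have $P_\alpha\le m+P$.

\begin{proposition}\label{prop:cauchy}
For $u_0\in H^1(M)$, \eqref{nls} has a unique maximal weak solution, defined on
$[0,T^*[$. If $T^*<\infty$, then $K(u(t))\to\infty$ as $t\to T^*$. For
$0\le t_1\le t_2<T^*$,
\begin{align}
m(u(t_2))-m(u(t_1))&=-2\g\int_{t_1}^{t_2}m_\alpha(u)\,dt,\label{mass}\\
E(u(t_2))-E(u(t_1))&\le2\g\int_{t_1}^{t_2}\big(P_\alpha(u)-D(u)\big)dt.
\label{energy}
\end{align}
If $u_0^n\to u_0$ in $H^1$ and $T<T^*$, then for large $n$ the solutions $u^n$
exist on $[0,T]$, are uniformly bounded in $H^1$ there, and converge to $u$ in
$\mathcal C([0,T];L^2)$.
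\end{proposition}

\begin{proof}
\emph{Uniqueness.} Locally in time, a solution lies in $L^\infty H^1\cap
L^p_{t,x}$, and its time derivative lies in $L^\infty H^{-1}+L^{p'}_{t,x}$.
This justifies \eqref{mass}, its version with a bounded Lipschitz weight, and
the differentiation of $y=\|u-v\|_{L^2}^2$ for two solutions. The damping is
monotone \cite[Lemma~3.1]{CG}, so
\[
y'\le C\int(|u|^{2\si}+|v|^{2\si})|u-v|^2 .
\]
For $d=1$, Gronwall's lemma applies. For $d=2,3$ we follow \cite{BGT}. Here
$G=(i\d_t+\Delta)u\in L^\infty L^2$. Let $u_N,G_N$ be the Littlewood--Paley
pieces. By \cite{BGT}, if $2/q+d/r=d/2$, $q\ge2$, $r<\infty$ and $|I|\le1/N$,
\[
\|u_N\|_{L^q(I;L^r)}\lesssim\inf_I\|u_N\|_{L^2}+\|G_N\|_{L^1(I;L^2)}.
\]
We sum over intervals and use Bernstein's inequality. If $d=2$, this gives
$\|u_N\|_{L^qL^\infty}\lesssim N^{-1/q}$ for $2<q<\infty$. Thus $u\in
L^{2\si}L^\infty$, and Gronwall's lemma applies again. If $d=3$, the pair
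$(2,6)$ gives $\|u_N\|_{L^2L^r}\le N^{-3/r}c_N$ for $r\ge6$, with a fixed
sequence $(c_N)\in\ell^2$. Hence $\|u\|_{L^2L^r}=o(\sqrt r)$ as $r\to\infty$.
H\"older's inequality and the $L^6$ bound give
\[
y'\le C\big(1+\|u\|_{L^{2r}}^2+\|v\|_{L^{2r}}^2\big)y^{1-3/(2r)}.
\]
If $y(0)=0$, then $y^{3/(2r)}\le1/2$ for all large $r$, so $y=0$.

\emph{Existence.} As in \cite{CG}, replace $\g|u|^{-\alpha}$ by
$V=\g(|u|^2+\eps)^{-\alpha/2}$. Also truncate $|u|^{2\si}$ smoothly where
$|u|\ge1/\eps$. The nonlinearity is then $\mathcal C^1$ and globally Lipschitz,
so there is a global $H^1$ solution $u=u^\eps$. With $j=\IM(\bar u\nabla u)$,
its truncated energy satisfies
\begin{equation}\label{energyeps}
\frac{dE_\eps}{dt}\le2\g P_\alpha(u)
-2\int V\Big((1-\alpha)\big|\nabla|u|\big|^2+\frac{|j|^2}{|u|^2}\Big).
\end{equation}
We claim that $u^\eps$ is bounded in $H^1$ for a time depending only on
$\|u_0\|_{H^1}$. If $d=1$, this follows from $K'\le
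C\|u\|_{L^\infty}^{2\si}K$, and the truncation is inactive for small $\eps$. If
$d\ge2$, a bound $\|u\|_{H^1}\le B$ controls $\d_tu$ in $H^{-1}$, so
$\|u(t)-u_0\|_{L^2}\le C_Bt^{1/2}$. By interpolation, the potential energy
varies little for small $t$, and \eqref{energyeps} closes the bound.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $\mathcal C_tL^2$.
On $\R$, tightness follows from $\frac d{dt}\int\chi(x/R)|u^\eps|^2\le C/R$,
with $\chi$ an exterior cutoff. The limit is in $L^p_{t,x}$ by Fatou's lemma,
and it is a weak solution. Lower semicontinuity gives \eqref{energy} for
$t_1=0$. By uniqueness, we may restart from any $t_1$.

\emph{Continuity.} On an interval where $u^n$ is bounded in $H^1$, the same
compactness argument and uniqueness give $u^n\to u$ in $\mathcal C_tL^2$. Then
\eqref{energy} bounds $\limsup K(u^n(t))$ by a constant depending only on
$u|_{[0,T]}$. So the interval can be extended by a fixed amount, until $T$ is
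reached. This argument also shows that $u^\eps\to u$ on all of $[0,T]$.
\end{proof}

The functions $m(u(t))$ and $P(u(t))$ are continuous. By \eqref{energy}, each
of $E(u(t))$ and $K(u(t))$ is the sum of a continuous function and a
non-increasing one. Upper bounds on them can therefore be propagated by the
usual continuity argument. We abbreviate \eqref{energy} as
$dE\le2\g(P_\alpha-D)dt$.

\section{The undamped flow near the ground state}\label{sec:undamped}

In this section and the next, $\si>2/d$ and \eqref{H} holds. Define
\[
\cA=E+m,\qquad \cN=D+m_\alpha-P_\alpha,\qquad
\cO=\{e^{i\theta}Q(\cdot-y)\}\subset H^1(\R^d).
\]
The functional $\cN$ will measure how fast the damping reduces the energy,
compared with the energy of the ground state of the same mass. It takes values
in $]-\infty,+\infty]$, depends only on the modulus, and is lower
semicontinuous on $H^1$. Multiplying the equation of $Q$ by $Q^{p-1}$ gives
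$\cN(Q)=0$.

We recall some classical facts \cite{We83,Kw,We85,Gr}. Let
$Lz=L_+z_1+iL_-z_2$, $A=-iL$ and $\Lambda=1/\si+y\cdot\nabla$. Then
$L_+\Lambda Q=-2Q$, $L_-(y_kQ)=-2\d_kQ$, and $\<Q,\Lambda Q\>=-s_cm(Q)\ne0$.
The operator $L$ has Morse index one, and its kernel is spanned by $iQ$ and the
$\d_kQ$. There are $\nu>0$ and Schwartz functions $\psi_\pm$ with
$A\psi_\pm=\pm\nu\psi_\pm$ and $\<L\psi_+,\psi_-\>\neq0$. The splitting
\begin{equation}\label{split}
H^1=\R\psi_+\oplus\R\psi_-\oplus
\operatorname{span}\{iQ,\d_kQ,\Lambda Q,iy_kQ\}\oplus Z
\end{equation}
is invariant under $e^{sA}$, where $Z$ consists of the functions orthogonal to
$L\psi_\pm$, $Q$, $y_kQ$, $i\Lambda Q$ and $i\d_kQ$. On $Z$, the conserved form
$\<Lz,z\>$ is equivalent to $\|z\|_{H^1}^2$.

Below, $o(\cdot)$ refers to the limit $\ka\to0$, uniformly in the other
parameters. The first estimate expresses the hyperbolic character of $Q$, as in
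\cite{NS}. The second is the main new ingredient.

\begin{proposition}\label{prop:undamped}
There are $c_0,C_0>0$ such that the following holds for small $\ka$. Let
$w\in\mathcal C([0,S];H^1(\R^d))$ solve $i\d_sw+\Delta w+|w|^{2\si}w=0$, with
\[
\dist(w(s),\cO)\le\ka\ \text{ on }[0,S],\qquad
0\le\mu:=m(Q)-m(w)\le\ka^2 .
\]
Set $a_w(s)=P(w(s))-P(Q)$. Then for $0\le s\le S$,
\begin{equation}\label{hyp}
c_0\big|a_w(s)-e^{\nu(s-S)}a_w(S)\big|^2\le\cA(w)-\cA(Q)
+C_0\ka\big(e^{-\nu s}\dist(w(0),\cO)+\ka^2\big).
\end{equation}
If $S\ge\ka^{-6}$, then
\begin{equation}\label{avg}
\frac1S\int_0^S\cN(w(s))\,ds\ge-C_0\mu-o(\ka^2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: modulation.} The momentum of $w$ is $O(\dist(w(s),\cO))$ for
every $s$. Remove it by a Galilean transformation. This translates $|w|$, does
not increase $\cA$, and multiplies the distance to $\cO$ by at most a constant.
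By the implicit function theorem,
\[
w(s,y)=e^{i\theta(s)}(Q+\eps)(s,y-x(s)),\quad
\<\eps,y_kQ\>=\<\eps,i\Lambda Q\>=0,\quad\|\eps\|_{H^1}\lesssim\ka .
\]
The values of the mass and of the momentum give
$2\<\eps,Q\>=-\mu-\|\eps\|_{L^2}^2$ and $\<\eps,i\d_kQ\>=O(\ka^2)$. The
equation becomes
\begin{equation}\label{eqeps}
\d_s\eps=A\eps-i(\dot\theta-1)(Q+\eps)+\dot x\cdot\nabla(Q+\eps)+iR,
\end{equation}
where $|R|\lesssim Q^{2\si-1}|\eps|^2+|\eps|^{2\si+1}$. Put $\|\eps\|_{\rm
loc}^2=\int Q^{1/3}|\eps|^2$. Since $2\si>4/3$, and $\si\le1$ if $d=3$, we have
$\|R\|_{L^2}\lesssim\ka^2$ and $\|R\|_{L^1}\lesssim\|\eps\|_{\rm
loc}^2+\ka^{7/3}$. Differentiating the orthogonality conditions gives
\begin{equation}\label{mod}
|\dot x|\lesssim\ka^2,\qquad
|\dot\theta-1|\lesssim\mu+\|\eps\|_{L^2}^2+\ka^{7/3}.
\end{equation}
Hence $\d_s\eps=A\eps+O_{L^2}(\ka^2)$. According to \eqref{split},
$\eps=\beta_+\psi_++\beta_-\psi_-+z+O_{H^1}(\ka^2)$ with $z\in Z$, and
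$\dot\beta_\pm=\pm\nu\beta_\pm+O(\ka^2)$. Therefore
\begin{equation}\label{beta}
\beta_+(s)=e^{\nu(s-S)}\beta_+(S)+O(\ka^2),\qquad
|\beta_-(s)|\lesssim e^{-\nu s}\dist(w(0),\cO)+\ka^2 .
\end{equation}

\emph{Step 2: proof of \eqref{hyp}.} We have
\[
\cA(w)-\cA(Q)=\<L\eps,\eps\>+O(\ka^3)\ge c\|z\|_{H^1}^2-C\ka|\beta_-|-C\ka^3.
\]
So if $C_0$ is large, the right side of \eqref{hyp} controls
$\|z\|_{H^1}^2+\beta_-^2+\ka^4$ at all times in $[s,S]$. Also
$a_w=c_+\beta_++O(\|z\|_{H^1}+|\beta_-|+\ka^2)$ for some constant $c_+$. Now
\eqref{hyp} follows from \eqref{beta}.

\emph{Step 3: two time averages.} From now on $S\ge\ka^{-6}$, and
$[f]=S^{-1}\int_0^Sf\,ds$. The group $e^{sA}$ is unitary on the
complexification of $(Z,\<L\cdot,\cdot\>)$. Its generator has no eigenvalue, by
\eqref{H} and because $Z\cap\ker L=\{0\}$. The embedding of $Z$ in
$L^2(Q^{1/3}dy)$ is compact. By the RAGE theorem \cite[Theorem~5.8]{CFKS},
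\[
\sup_{z\in Z,\ \|z\|_{H^1}\le1}\ \frac1T\int_0^T\|e^{sA}z\|_{\rm loc}^2\,ds\to0
\quad\text{as }T\to\infty .
\]
By Duhamel's formula, $z(s_0+s)=e^{sA}z(s_0)+O_{L^2}(C_T\ka^2)$ for $0\le s\le
T$. By \eqref{beta}, $[\beta_\pm^2]=o(\ka^2)$. Cut $[0,S]$ into intervals of
length $T$, let $\ka\to0$, and then let $T\to\infty$. This yields
\begin{equation}\label{rage}
\big[\|\eps\|_{\rm loc}^2\big]=o(\ka^2).
\end{equation}
Next, since $\d_s\eps=A\eps+O_{L^2}(\ka^2)$,
\[
\frac d{ds}\<(1-\Delta)^{-1}\eps_1,\eps_2\>
=\|\eps_2\|_{L^2}^2-\|\eps_1\|_{L^2}^2+O(\ka\|\eps\|_{\rm loc}+\ka^3).
\]
On average, the mass of $\eps$ is thus shared equally between its two
components:
\begin{equation}\label{equi}
\big[\|\eps\|_{L^2}^2\big]=2\big[\|\eps_2\|_{L^2}^2\big]+o(\ka^2).
\end{equation}

\emph{Step 4: a lower bound for $\cN$.} To prove \eqref{avg}, we may assume
$[\cN]\le0$. Lower semicontinuity gives $\cN\ge-o(1)$ at all times, and we have
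$m_\alpha\le\cN+C$. Consequently,
\begin{equation}\label{Lp}
[\cN_+]=o(1),\qquad\|Q+\eps\|_{L^p}\le C+\cN_+ .
\end{equation}
In particular, $D$ and $m_\alpha$ are finite for almost every $s$. Let
$W=-\nabla Q/Q$. This field is smooth and bounded, $|W|\to1$ at infinity, and
\begin{equation}\label{divW}
\DIV W=|W|^2-1+Q^{2\si}.
\end{equation}
Expanding $\int|\nabla\phi+\frac p2W\phi|^2\ge0$ with $\phi=|Q+\eps|^{p/2}$, we
obtain
\[
\cN\ge\int\big(U|Q+\eps|^p-|Q+\eps|^{2\si+p}\big),\qquad
U=1+(p-1)\Big(\frac2p\DIV W-|W|^2\Big).
\]
(For $p=1$ this is an identity.) Both sides vanish when $\eps=0$, and
$U\to\alpha>0$ at infinity.

For complex $\zeta$, put $G_q(\zeta)=|Q+\zeta|^q-Q^q-qQ^{q-1}\zeta_1$. Then
\begin{gather*}
\tfrac12(Q+|\zeta|)^{-\alpha}\zeta_2^2\le G_p(\zeta)\le CQ^{-\alpha}|\zeta|^2,\\
G_{2\si+p}(\zeta)\le C\big(Q^{2\si-\alpha}|\zeta|^2+|\zeta|^{2\si+p}\big).
\end{gather*}
The lower bound follows from $|Q+\zeta|^p\ge|Q+\zeta_1|^p+\frac
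p2|Q+\zeta|^{-\alpha}\zeta_2^2$ and convexity. Use this lower bound where
$U\ge\alpha/2$, and the upper bound for $G_p$ on the remaining bounded set. For
every $B>0$, we get
\[
UG_p(\zeta)\ge B\zeta_2^2-C_B(Q|\zeta|^2+|\zeta|^3).
\]
The constant $B$ can be taken arbitrarily large because the damping is
sublinear. We infer
\begin{equation}\label{lower}
\cN\ge\int h\eps_1+B\|\eps_2\|_{L^2}^2
-C_B\big(\|\eps\|_{\rm loc}^2+\ka^{7/3}\big),
\end{equation}
where $h=pUQ^{p-1}-(2\si+p)Q^{2\si+p-1}$.

\emph{Step 5: the linear term.} Let $q=Q^{p-1}$. We have $\Delta
q=((p-1)^2|W|^2-(p-1)\DIV W)q$. With \eqref{divW}, this gives $h=L_+q$.
Moreover $q\in W^{2,p'}\cap L^\infty$, $\nabla q\in L^2$, and $\eps\in
L^p_{s,y}$. So we may test \eqref{eqeps} against $iq$, by cutting off $q$ at
infinity and passing to the limit. In the sense of distributions in $s$,
\[
\int h\eps_1=-\frac d{ds}\int q\eps_2-(\dot\theta-1)\int q(Q+\eps_1)
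+O\big(\|\eps\|_{\rm loc}^2+\ka^{7/3}\big).
\]
Multiply by $\chi(s)=\min(1,\ka^3s,\ka^3(S-s))$ and average. By \eqref{Lp}, the
first term on the right contributes $O(\ka^3)$, and the second is bounded by
$C|\dot\theta-1|+C\ka^2\cN_+$. Then \eqref{mod}, \eqref{rage}, \eqref{equi} and
\eqref{Lp} give
\[
\Big[\chi\int h\eps_1\Big]\ge-C_1\mu-2C_1\big[\|\eps_2\|_{L^2}^2\big]-o(\ka^2),
\]
with $C_1$ independent of $B$. Take $B=2C_1$ in \eqref{lower}. Since
$[1-\chi]\le\ka^3$ and $\cN\ge-1$, we obtain \eqref{avg}.
\end{proof}

\section{Infinite time concentration: proof of Theorem~\ref{theo:main}}
\label{sec:main}

\subsection{Rescaling}

Let $M_\l$ denote $M$ with all lengths divided by $\l$. If $u$ is a function on
$M$, regard $v=\l^{1/\si}u$ as a function on $M_\l$. Then
$\|u\|_\l=\|v\|_{H^1(M_\l)}$, and
\begin{gather*}
(\l^{-2}m,K,P)(u)=\l^{2s_c-2}(m,K,P)(v),\\
(\l^{-2}m_\alpha,D,P_\alpha)(u)=\l^{2s_c-2+\alpha/\si}(m_\alpha,D,P_\alpha)(v).
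\end{gather*}
Given $\l_n\to0$ and points $x_n$, normal coordinates at $x_n$ identify large
balls of $M_{\l_n}$ with balls of $\R^d$, and the metrics converge to the flat
one. Weak limits $v_n\rightharpoonup w$ are taken in these coordinates. The
\emph{remainder} $r_n$ is $v_n$ minus a cutoff of $w$ at radius $\l_n^{-1/2}$.
By the Brezis--Lieb lemma, each of $m$, $K$, $P$ at $v_n$ is the sum of its
values at $w$ and at $r_n$, up to an error which tends to zero.

\begin{lemma}\label{lem:static}
Let $\ka$ be small, and let $\l$ be small depending on $\ka$. If $v\in
H^1(M_\l)$ and $|P(v)-P(Q)|\le\ka$, then
\begin{equation}\label{floor}
\cA(v)-\cA(Q)\ge-C|P(v)-P(Q)|^2-\ka^3 .
\end{equation}
If also $\cA(v)\le\cA(Q)+\ka^2$, then $v$ is within $C\ka$, in $H^1(M_\l)$, of
some function $e^{i\theta}Q(\dist(\cdot,x))$. The constant $C$ is independent
of $\ka$.
\end{lemma}

\begin{proof}
On $\R^d$, the sharp Sobolev inequality is $\|f\|_{H^1}^2\ge\Phi(P(f))$, where
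$\Phi(x)=P(Q)^{\si/(\si+1)}x^{1/(\si+1)}$ \cite{We83}. It holds on $M_\l$ up to
a factor which tends to one as $\l\to0$. Indeed, take $\sum\chi_k^2=1$ on $M$,
subordinate to almost isometric charts, and use
\[
\|v\|_{L^{2\si+2}}^2\le\sum\|\chi_kv\|_{L^{2\si+2}}^2,\qquad
\sum\|\chi_kv\|_{H^1}^2\le(1+C\l^2)\|v\|_{H^1}^2 .
\]
The tangent to $\Phi$ at $P(Q)$ is $x\mapsto\cA(Q)+x/(\si+1)$, and
\eqref{floor} follows.

For the second claim, consider a sequence $v_n$ satisfying both assumptions,
with $\l_n\to0$. Then $\|v_n\|_{H^1}^2\le\Phi(P(v_n))+C\ka^2$. By Lions' lemma
\cite{Li}, we can choose points such that a subsequence has a weak limit $w$
with $P(w)\ge c>0$, where $c$ is independent of $\ka$. Let
$\rho=\lim\|r_n\|_{H^1}$ and $\pi=\lim P(r_n)$. Then
\[
\Phi(P(w))+\Phi(\pi)\le\|w\|_{H^1}^2+\rho^2\le\Phi(P(w)+\pi)+C\ka^2 .
\]
Since $\Phi(x)+\Phi(y)-\Phi(x+y)\ge c\,\Phi(\min(x,y))$, we get
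$\Phi(\pi)\lesssim\ka^2$. It follows that $\rho\lesssim\ka$,
$|P(w)-P(Q)|\le2\ka$, and $\|w\|_{H^1}^2\le\Phi(P(w))+C\ka^2$. Minimizing
sequences are compact up to translations \cite{Li}, and $L$ is coercive on the
functions orthogonal to $Q^{2\si+1}$, $iQ$ and the $\d_kQ$. Hence
$\dist(w,\cO)\lesssim\ka$, which proves the claim.
\end{proof}

Let $u$ solve \eqref{nls}. As long as $u(t)\ne0$, define $\l(t)$ by
$m(u(t))=\l(t)^{2s_c}m(Q)$. This function is decreasing. Let
$v(t)=\l(t)^{1/\si}u(t)$ on $M_{\l(t)}$, so that $m(v)=m(Q)$, and set
\[
a=P(v)-P(Q),\qquad e=E(v)-E(Q),\qquad
\varrho=\inf_{\theta,x}\|u-e^{i\theta}Q_{\l,x}\|_\l .
\]
We also use
\[
Y=\l^{2s_c-2},\qquad H=eY=E(u)-E(Q)Y .
\]
The function $Y$ is increasing. Pohozaev's identities give
$E(Q)=\frac{s_c}{1-s_c}m(Q)>0$. So \eqref{mass} and \eqref{energy} become
\begin{equation}\label{HY}
E(Q)Y'=2\g\l^{-2}m_\alpha(u),\qquad
dH\le-2\g\big(D(u)+\l^{-2}m_\alpha(u)-P_\alpha(u)\big)dt .
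\end{equation}
When $|a|\le1$, H\"older's inequality gives $P_\alpha(v)\le C$ and
$m_\alpha(v)\ge c$. In that case,
\begin{equation}\label{rough}
dE\le C\g\l^{\alpha/\si}Y\,dt .
\end{equation}

\subsection{Averaging}

Given $\ka$, put $S=\ka^{-6}$ and $t^+=t+S\l(t)^2$. We call $[t,t^+]$ a
\emph{window}.

\begin{lemma}\label{lem:window}
There is a function $\omega=\omega(\ka)\ge\ka^{1/4}$, tending to zero with
$\ka$, such that the following holds for small $\ka$. Suppose that $\l(t_0)$ is
small depending on $\ka$, that $e(t_0)\le\ka^2$, and that $|a|\le\ka$ on
$[t_0,t_1]$, where $t_1\le t_0^+$. Then:
\begin{enumerate}
\item[(a)] $H(t_1)\le H(t_0)+\ka^3Y(t_0)$, and $Y(t_1)\le(1+C\ka^2)Y(t_0)$.
\item[(b)] If $t_1=t_0^+$, then
$H(t_1)-H(t_0)\le\omega\ka^2\big(Y(t_1)-Y(t_0)\big)$.
\item[(c)] Write $t=t_0+s\l(t_0)^2$ and $t_1=t_0+s_1\l(t_0)^2$. For $0\le s\le
s_1$,
\[
c_0\big|a(t)-e^{\nu(s-s_1)}a(t_1)\big|^2\le e(t_0)
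+C\ka\big(e^{-\nu s}\varrho(t_0)+\ka^2\big),
\]
and $\varrho(t_0)\le C\ka$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\ka$. It suffices to consider a sequence of solutions satisfying the
assumptions with $\l_n=\l(t_0)\to0$, and to prove each conclusion along a
subsequence. Let $\eta_n=\g\l_n^{2+\alpha/\si}$ and $Y_0=Y(t_0)$. By
\eqref{floor} and \eqref{rough}, for $t\in[t_0,t_1]$,
\[
(E(Q)-C\ka^2)Y(t)\le E(u(t))\le(E(Q)+e(t_0))Y_0+C\eta_nSY(t).
\]
Since $\eta_n\to0$, this gives $Y(t)\le(1+C\ka^2)Y_0$, and then
\begin{equation}\label{slow}
H(t)-H(t_0)+E(Q)(Y(t)-Y_0)\le C\eta_nSY_0 .
\end{equation}
This proves (a).

Now freeze the scale: let $v_n(s)=\l_n^{1/\si}u(t_0+s\l_n^2)$ on $M_{\l_n}$. It
solves \eqref{nls} with $\eta_n$ in place of $\g$. By the above,
\[
\cA(v_n(s))\le\cA(Q)+2\ka^2,\qquad P(v_n(s))-P(Q)=a(t)+O(\ka^2).
\]
By Lemma~\ref{lem:static}, $v_n(s)$ is within $C\ka$ of a ground state centered
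at some point $x_n(s)$. In particular $\varrho(t_0)\le C\ka$. Take $x_n(0)$ to
be optimal in the definition of $\varrho(t_0)$, and use normal coordinates at
this point. Along a subsequence, $s_1$ converges, and $v_n\to w$ in $L^2_{\rm
loc}$, uniformly in $s$. The limit $w\in L^\infty H^1(\R^d)$ solves the
undamped equation. By uniqueness in this class \cite{Caz}, it is continuous in
$H^1$ and satisfies the conservation laws.

We have $\dist(w(0),\cO)\le\liminf\varrho(t_0)$. Since $m(w)$ is conserved and
close to $m(Q)$, the points $x_n(s)$ stay at a bounded distance from $x_n(0)$.
So for every $s$, and for some $\ka'=C\ka\ge\ka$,
\[
\dist(w(s),\cO)\le\ka',\qquad\limsup_n\|r_n(s)\|_{H^1}\le\ka' .
\]
In particular $\mu=m(Q)-m(w)=\lim\|r_n(0)\|_{L^2}^2\le\ka'^2$, and
Proposition~\ref{prop:undamped} applies with $\ka'$. The remainder is small, so
$\cA(r_n)\ge0$ and $P(r_n)=O(\ka^2)$. Thus $\cA(w)-\cA(Q)\le\liminf e(t_0)$,
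and $a(t)=a_w(s)+O(\ka^2)$ for large $n$. The same holds along a convergent
sequence of times $s$. Then (c) follows from \eqref{hyp}.

Suppose that (b) fails along the sequence. Then $H(t_1)\ge H(t_0)$, and
\eqref{slow} gives $Y(t_1)/Y_0\to1$. Hence $m(v_n(s))\to m(Q)$ for every $s$.
On a ball of radius $R$, use the lower semicontinuity of $D$. Outside this
ball, use $|\zeta|^p\ge C_0|\zeta|^2-C|\zeta|^{2\si+p}$. Letting $n\to\infty$
and then $R\to\infty$, we find
\[
\liminf_n\cN(v_n(s))\ge\cN(w(s))+C_0\mu-C\ka^{7/3}.
\]
The term $C_0\mu$ cancels the loss in \eqref{avg}. By Fatou's lemma,
$\liminf\int_0^S\cN(v_n)\ge-o(\ka^2)S$. Finally, \eqref{HY} and $\l(t)\le\l_n$
give
\[
H(t_1)-H(t_0)\le-2\eta_nY_0\int_0^S\cN(v_n)\,ds,\qquad
Y(t_1)-Y_0\ge c\eta_nY_0S .
\]
For a suitable $\omega(\ka)\to0$, this is a contradiction.
\end{proof}

\subsection{Choice of the parameter}

We control the unstable direction by a connectedness argument of Wa\.zewski
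type, as in \cite{CMM}. Fix $\ka$ small, set $\delta=\ka^{5/4}$, and take
$\ell$ small. Let $u_0=(1+\tau)Q_{\ell,x_0}+f$, with $|\tau|\le\delta$ and
$\|f\|_\ell\le\delta^2$. On $\R^d$, for $f=0$ and $\xi=(1+\tau)^{2/s_c}$, one
computes
\[
a(0)=(\xi^{d\si/2}-1)P(Q),\qquad
e(0)=\xi K(Q)-\xi^{d\si/2}\frac{P(Q)}{\si+1}-E(Q).
\]
The last expression has a nondegenerate maximum, equal to zero, at $\xi=1$. As
a functional of $u$, $e$ has a critical point at $Q$. So $f$ changes $e(0)$ by
$O(\delta^3)$ and $a(0)$ by $O(\delta^2)$. The errors due to the metric vanish
as $\ell\to0$. Therefore
\begin{gather}
\varrho(0)+|a(0)|\le C\delta,\qquad e(0)\le C\delta^2\le\omega\ka^2,
\label{init}\\
\pm a(0)>0\quad\text{and}\quad e(0)\le-c\delta^2\qquad
\text{if }\tau=\pm\delta .\label{ends}
\end{gather}

Consider an interval starting at $0$ on which $|a|\le\ka$. Apply
Lemma~\ref{lem:window}(b) to consecutive windows. By induction,
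$H\le\omega\ka^2Y$ at their endpoints. With (a), we get
\begin{equation}\label{esmall}
e\le2\omega\ka^2
\end{equation}
on the whole interval. Thus $E(u)$ and $K(u)$ are comparable to $Y$. By
\eqref{rough} and Gronwall's lemma, $Y$ is bounded on bounded intervals. So the
solution can neither blow up nor vanish while $|a|\le\ka$.

Let $\mathcal U_\pm$ be the set of $\tau\in[-\delta,\delta]$ for which there is
$t<T^*$ such that $u(t)\neq0$, $\pm a(t)>\ka$, and $\pm a>-\ka$ on $[0,t]$.
These sets are disjoint. They are relatively open by
Proposition~\ref{prop:cauchy}.

We claim that $\tau\in\mathcal U_+\cup\mathcal U_-$ if $|a|$ exceeds $\ka$ at
some time. Let $T=\inf\{t:|a(t)|>\ka\}$, with, say, $a(T)=\ka$. Let $t\le T$.
If $t\le S\l(0)^2/2$, take $t_0=0$. Otherwise, choose $t_0\ge0$ such that $t$
is the midpoint of $[t_0,t_0^+]$. In both cases, the right side of
Lemma~\ref{lem:window}(c) is $o(\ka^2)$, by \eqref{init} and \eqref{esmall}.
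Apply (c) with $t_1=\min(T,t_0^+)$. If $t_1=t_0^+$, then $s_1-s\ge S/2$, so
$a(t)=o(\ka)$. If $t_1=T$, then $a(t)\ge-o(\ka)$. Hence $a>-\ka/2$ on $[0,T]$,
and $\tau\in\mathcal U_+$.

Next, let $\tau=\pm\delta$, and note that $\delta^2\gg\ka^3$. If $|a|\le\ka$ on
the whole first window, then (c) with $s=s_1=S$ contradicts \eqref{ends}. So
$|a|$ exceeds $\ka$ within the first window. Until it does, (a) gives
$e\le-c\delta^2/2$, and \eqref{floor} shows that $a$ does not vanish. Therefore
$\pm\delta\in\mathcal U_\pm$.

By connectedness, some $\tau\in]-\delta,\delta[$ belongs to neither set. The
corresponding solution is global, never becomes zero, and satisfies $|a|\le\ka$
and \eqref{esmall} for all time.

\subsection{Asymptotic behavior}

By \eqref{mass},
\begin{equation}\label{law}
\frac{d}{dt}\l^{-\alpha/\si}=c_*\g\,\frac{m_\alpha(v)}{m_\alpha(Q)}\ge c .
\end{equation}
So $\l\to0$ and $Y\to\infty$. Suppose that for some $\ka_1\le\ka$, we have
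$|a|\le\ka_1$ and $e\le\ka_1^2$ for all large $t$. Lemma~\ref{lem:window} then
applies with $\ka_1$ for large $t$. Sum (b) over consecutive windows, use (a),
and divide by $Y$. This gives $e\le3\omega(\ka_1)\ka_1^2$ for large $t$. Every
large $t$ is the midpoint of a window, so (c) gives $|a|\le o(\ka_1)$ for large
$t$. If $\ka$ was chosen small enough, our supposition therefore holds with
$\ka_1/2$. By iteration, $a\to0$ and $\limsup e\le0$. Lemma~\ref{lem:static}
gives $\varrho\to0$, and so $e\to0$.

By Fatou's lemma, $\liminf m_\alpha(v)\ge m_\alpha(Q)$. Then \eqref{law} yields
$\liminf\l^{-\alpha/\si}/t\ge c_*\g$. In the other direction, lower
semicontinuity and $\cN(Q)=0$ give $\limsup(P_\alpha(v)-D(v))\le m_\alpha(Q)$.
Let $\mathcal E=E(u)/E(Q)$ and $\vartheta=\alpha/(2\si(1-s_c))$. Then $\mathcal
E\sim Y$ and $Y^\vartheta=\l^{-\alpha/\si}$. By \eqref{energy}, as
$t\to\infty$,
\[
d\mathcal E\le\Big(\frac{2\g m_\alpha(Q)}{E(Q)}+o(1)\Big)
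\mathcal E^{1-\vartheta}dt .
\]
Since $2\vartheta m_\alpha(Q)/E(Q)=c_*$, integration gives
$\limsup\l^{-\alpha/\si}/t\le c_*\g$. This completes the proof of
Theorem~\ref{theo:main}.

\section{Trichotomy: proof of Theorem~\ref{theo:tri}}\label{sec:tri}

Here $M=\R$ and $\si>2$. Set $\beta=(\si+2)/(\si-2)$ and $n_0=2\si/\alpha$.

\begin{lemma}\label{lem:small}
There is $\eps_0>0$ such that, if $m^\beta K\le\eps_0$ at some time, then $u$
is global and vanishes in finite time.
\end{lemma}

\begin{proof}
From $\|u\|_{L^\infty}^4\le mK$ we get $\|u\|_{L^\infty}^{2\si}\le\zeta K/m$,
where $\zeta=(m^\beta K)^{(\si-2)/2}$. As long as $\zeta\le1/4$, we have
$K\le2E$ and
\[
dE\le\|u\|_{L^\infty}^{2\si}|m'|\,dt\le\frac{E|m'|}{2m}\,dt .
\]
So $m^{1/2}E$ is non-increasing, and $m^\beta K\le2\eps_0$. For small $\eps_0$,
the bound $\zeta\le1/4$ therefore persists. It follows that
$\|u\|_{L^\infty}^4\le Cm^{1/2}$. The first inequality in the display now
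bounds $E$, and hence $K$. Finally, $m'\le-2\g
m\|u\|_{L^\infty}^{-\alpha}\le-cm^{1-\alpha/8}$, which gives extinction.
\end{proof}

The next lemma removes the need for a decay assumption on $u_0$.

\begin{lemma}\label{lem:loc}
If $T^*>1$, then $xu(1)\in L^2(\R)$.
\end{lemma}

\begin{proof}
Let $R_k=2^kR_0$, $t_0=0$ and $t_{k+1}=t_k+\frac14(k+1)^{-2}$. Put
\[
\tau_k=\sup_{t_k\le t\le1}\int_{|x|\ge R_k}|u|^2 .
\]
For $|x|\ge R_k$ and $t_k\le t\le1$, we have $|u|^4\le C\tau_k$. Let
$y=\int\chi|u|^2$, where $\chi$ grows linearly from $0$ to $1$ on
$R_k\le|x|\le R_{k+1}$ and is constant elsewhere. The local mass law gives
$y'\le CR_k^{-1}\tau_k^{1/2}-c\tau_k^{-\alpha/4}y$. Hence
\[
\tau_{k+1}\le C(k+1)^2\tau_k^{1+\alpha/4}+CR_k^{-1}\tau_k^{1/2+\alpha/4}.
\]
Choose $\eps$ small, and then $R_0$ large. Then $\tau_0\le\eps$, because
$u([0,1])$ is compact in $L^2$. By induction, $\tau_k\le\eps2^{-4k/p}$. Since
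$4/p>2$, the series $\sum4^k\tau_k$ converges.
\end{proof}

We now adapt the virial method, used for linear damping in \cite{Ts,OT}. Let
$xu_0\in L^2$ and $T<T^*$. For the regularized solutions of
Section~\ref{sec:cauchy}, the quantities $I=\int x^2|u|^2$ and $J=\int xj$
satisfy
\[
I'=4J-2\int Vx^2|u|^2,\qquad J'=2K-\frac{\si}{\si+1}P-2\int Vxj .
\]
Differentiate $I+4rJ+(\si+2)r^2E$, with $r=T-t$, and use \eqref{energyeps}. The
terms containing $V$ add up to at most
\[
-2\int V\Big(x^2|u|^2+4rxj+(\si+2)r^2\frac{j^2}{|u|^2}\Big)\le0 .
\]
Integrating in time and passing to the limit, we obtain
\begin{equation}\label{virial}
\begin{aligned}
2(\si-2)\int_0^T(T-t)\Big(K+\frac P{\si+1}\Big)dt
&\le I(0)+4TJ(0)+(\si+2)T^2E(u_0)\\
&\quad+2(\si+2)\g\int_0^T(T-t)^2P_\alpha\,dt .
\end{aligned}
\end{equation}
By comparing $|u|^\alpha$ with a multiple of $r$, we see that for all
$r,\eps>0$,
\begin{equation}\label{young}
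rP_\alpha\le\eps P+C_\eps r^{n_0}\min(m,rm_\alpha),\qquad
m\le r^{-n_0}P+rm_\alpha .
\end{equation}
If $T^*>1$, then \eqref{virial} and \eqref{young} give
\[
0\le I(0)+4J(0)+(\si+2)E(u_0)+Cm(u_0).
\]
This fails for large multiples of any nonzero test function, so case (1)
occurs. Case (2) occurs by Lemma~\ref{lem:small}. Theorem~\ref{theo:main}
provides solutions which are in neither case.

It remains to prove (3) for a global solution which never becomes zero. By
Lemma~\ref{lem:small},
\begin{equation}\label{big}
K\ge\eps_0m^{-\beta}\quad\text{for all }t .
\end{equation}
By Lemma~\ref{lem:loc}, we may shift time and assume $xu_0\in L^2$. Let
$0<\mu\le n_0-1$ and $n=n_0-\mu$. Write \eqref{virial} with $T'$ in place of
$T$, multiply by $T'^{-3-n}$, and integrate over $1\le T'\le T$. The times
$t\le1$ contribute a bounded amount. For $t\ge1$, the resulting weights are
\[
w_k(t)=\int_t^T(T'-t)^kT'^{-3-n}dT',\qquad k=1,2 .
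\]
They satisfy $w_2\le t^{-n}$ and $w_2\le Ctw_1$ on $[1,T]$, and $w_1\ge
ct^{-1-n}$ on $[1,T/2]$. Take $r=w_2/w_1$ in \eqref{young}. This gives
$w_2P_\alpha\le\eps w_1P+C_\eps t^\mu m_\alpha$. Absorb the first term, and use
\eqref{mass} to integrate the second by parts. We get
\begin{equation}\label{weighted}
\int_1^{T/2}t^{\mu-n_0-1}(K+P)\,dt\le C(u_0)+C\mu\int_1^Tt^{\mu-1}m\,dt,
\end{equation}
with $C$ independent of $\mu$. By the second inequality in \eqref{young} with
$r=t$, the integral $\int_1^{T/2}t^{\mu-1}m\,dt$ obeys a bound of the same
form. Since $m$ decreases, for $T\ge4$,
\[
\int_1^Tt^{\mu-1}m\,dt\le(1+2^\mu)\int_1^{T/2}t^{\mu-1}m\,dt .
\]
For small $\mu$, we conclude that $\int_1^\infty t^{\mu-1}m\,dt<\infty$. Thus
$m\le Ct^{-\mu}$, and \eqref{big} gives $K\ge ct^{\beta\mu}$.

Finally, let $\mu_*=(\si-2)/\alpha$, so that $\beta\mu_*=n_0-\mu_*$. Suppose
that $m=o(t^{-\mu_*})$. Take $\mu=n_0-1>\mu_*$ in \eqref{weighted} and divide by
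$T^{\mu-\mu_*}$. The right side tends to zero. By \eqref{big}, the left side
tends to infinity. This contradiction ends the proof.

\begin{remark}\label{rem:odd}
On the circle $\R/2\ell\mathbf Z$, odd solutions vanish at $x=\pm\ell$. The
computation of $J'$ on $[-\ell,\ell]$ produces one more term, a negative
multiple of $|\d_xu(\ell)|^2$. So \eqref{virial} and Lemma~\ref{lem:small}
remain valid. The trichotomy therefore holds for odd data on the circle, and
cases (1) and (2) occur among them.
\end{remark}

\section{The mass-critical case: proof of Theorem~\ref{theo:crit}}

Let $d=1$ and $\si=2$. If $m(u_0)\le m(Q)$, then $m<m(Q)$ at every positive
time, by \eqref{mass}. The inequality of \cite{We83}, localized by a partition
of unity on the circle, reads $P/3\le(m/m(Q))^2(K+Cm)$. So from any positive
time on, $\|u\|_{L^\infty}^4+K\le C(E+C)$. We have
$dE\le\|u\|_{L^\infty}^4|m'|\,dt$ and $\int|m'|\le m(u_0)$. By Gronwall's
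lemma, $u$ is bounded in $H^1$. Then $m'\le-cm^{1-\alpha/4}$, and $u$ vanishes
in finite time.
\smallbreak

For blow-up, we adapt the local virial argument of Merle and Rapha\"el
\cite{MR}, as Darwich \cite{Da} did for linear damping. We use two results from
\cite{MR}. First, an even $f\in H^1(\R)$ with $E(f)<0$ and $m(f)\le
m(Q)+\delta$ is, up to scaling and phase, as close to $Q$ in $H^1$ as we wish,
provided $\delta$ is small. Second, the spectral property holds:
\begin{equation}\label{SP}
\mathcal H(\eps):=\int|\eps'|^2+\int yQ^3Q'(10\eps_1^2+2\eps_2^2)\ge cN^2,\qquad
N^2:=\int\big(|\eps'|^2+e^{-|y|}|\eps|^2\big),
\end{equation}
for even $\eps\in H^1(\R)$ orthogonal to $Q$, $\Lambda Q$, $i\Lambda Q$ and
$i\Lambda^2Q$.

Put $\mathcal Q_b=Qe^{-iby^2/4}$. By the implicit function theorem, $f$ as
above has a unique decomposition
\begin{equation}\label{dec}
\begin{gathered}
v:=\l^{1/2}e^{-i\theta}f(\l\,\cdot)=\mathcal Q_b+\eps,\\
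\<\eps,\Lambda\mathcal Q_b\>=\<\eps,i\Lambda\mathcal Q_b\>
=\<\eps,i\Lambda^2\mathcal Q_b\>=0,
\end{gathered}
\end{equation}
with $|b|+\|\eps\|_{H^1}$ small when $\delta$ is small. Fix a small $\delta$.
Choose an even $\phi\in\mathcal C_c^\infty(\R)$ with $m(\phi)<m(Q)+\delta$ and
$E(\phi)<0$, whose parameter $b=b_0$ is positive. A cutoff of $(1+\tau)\mathcal
Q_\tau$, with $\tau>0$ small, will do. Let $u_0=\ell^{-1/2}\phi(\cdot/\ell)$,
with $\ell$ small.

On the line, put $\chi=1$ and $\tilde\chi=0$. On the circle, take smooth even
functions with $\chi^2+\tilde\chi^2=1$, $\chi=1$ near $0$, and $\chi=0$ near
the opposite point. We regard $\chi u$ as a function on $\R$. Let $m_{\rm ext}$
be the mass of $u$ on the support of $\tilde\chi$. As in \cite{OgT},
\[
\int\tilde\chi^2|u|^6\le m_{\rm ext}\big\|\tilde\chi|u|^2\big\|_{L^\infty}^2
\le Cm_{\rm ext}^2\big(K(\tilde\chi u)+1\big).
\]
So there is $\delta_1>0$, independent of $\delta$, such that $m_{\rm
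ext}\le\delta_1$ implies
\begin{equation}\label{ims}
E(\chi u)+\tfrac12K(\tilde\chi u)\le E(u)+C .
\end{equation}
We work on the maximal interval where
\begin{equation}\label{boot}
m_{\rm ext}\le\delta_1,\qquad 2\g\int_0^tP_\alpha\le1,\qquad\l\le\ell^{1/2}.
\end{equation}
Here $\l$ is given by \eqref{dec} for $f=\chi u(t)$. This makes sense, because
the first two conditions imply $E(\chi u)\le\ell^{-2}E(\phi)+C\le-1$. We thus
have $E(v)\le-\l^2$. Also $K(u)\le C\l^{-2}$, by \eqref{ims}.

Let $ds=dt/\l^2$, $\eta=\l^{2+\alpha/2}$ and $\mathcal G(v)=v''+|v|^4v$. Then
\[
\d_sv=i\mathcal G(v)-i\dot\theta v+\frac{\dot\l}\l\Lambda v+\mathcal R .
\]
The term $\mathcal R$ contains the damping, which is $O(\eta)$ in $L^\infty$,
and cutoff errors supported in $|y|\ge c/\l$. Its pairings with the
exponentially decaying functions in \eqref{dec} are $O(\eta)$. A computation
gives
\begin{equation}\label{Qb}
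\mathcal G(\mathcal Q_b)=\mathcal Q_b-ib\Lambda\mathcal Q_b
+\tfrac14b^2y^2\mathcal Q_b,\qquad E(\mathcal Q_b)=O(b^2).
\end{equation}
Differentiating the three orthogonality conditions, we obtain
\begin{equation}\label{lb}
|\dot\l/\l+b|\le C(N+\eta).
\end{equation}
In the derivative of the second condition, the coefficients of $\dot\theta$ and
$\dot\l/\l$ vanish, by the other two conditions. What remains is
\[
\big(\tfrac14\|yQ\|_{L^2}^2+O(N)\big)\dot b
=\<\mathcal G(v),\Lambda\mathcal Q_b\>+O(\eta).
\]
Use $\<\mathcal G(v),\Lambda v\>=-E(v)$, and integrate by parts in $\<\mathcal
G(v),\Lambda\eps\>$. This is done for test functions $\eps$, and the resulting
identity extends to $H^1$ by density. By \eqref{Qb} and \eqref{dec}, the term
which is linear in $\eps$ is $O(b^2N)$. We find
\[
\<\mathcal G(v),\Lambda\mathcal Q_b\>=-E(v)+\mathcal H(\eps)
+O\big(b^2N+(|b|+\|\eps\|_{H^1})N^2\big).
\]
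Expanding $E(v)$ with \eqref{Qb} gives $|\<\eps,Q\>|\lesssim|E(v)|+b^2+N^2$.
The other three scalar products required in \eqref{SP} are $O(|b|N)$. Since
$\eta\ll\l^2\le-E(v)\ll1$, we conclude that
\[
\dot b\ge c(N^2+\eta)-Cb^4 .
\]
Hence $b\ge(b_0^{-3}+Cs)^{-1/3}$, and
\[
\int_0^s\frac{N^2+\eta}{b}\le C\log\frac1{b_0}+C\int_0^sb^3 .
\]
By \eqref{lb}, $-\dot\l/\l\ge\frac34b-C(N^2+\eta)/b$. Integrating, we get
$\l\le C\ell\exp(-cs^{2/3})$, with constants independent of $\ell$. Therefore
\[
\int P_\alpha\,dt\le C\int\l^{\alpha/2}ds\le C\ell^{\alpha/2}.
\]
Moreover $m_{\rm ext}\le\delta_1/2$ if $\delta$ and $\ell$ are small, since $v$
is close to $Q$ and $m(u)<m(Q)+\delta$. So all three conditions in \eqref{boot}
are strictly improved, and they hold up to $T^*$. Finally,
$T^*=\int\l^2ds\le C\ell^2$, so $u$ blows up in finite time.

\begin{thebibliography}{99}

\bibitem{AS} P.~Antonelli and B.~Shakarov, \emph{On the formation of
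singularities for the slightly supercritical NLS equation with nonlinear
damping}, arXiv:2309.08281.

\bibitem{Be} P.~B\'egout, \emph{Finite time extinction for a damped nonlinear
Schr\"odinger equation in the whole space}, arXiv:2005.01471.

\bibitem{BD} P.~B\'egout and J.~I. D\'iaz, \emph{Finite time extinction for the
strongly damped nonlinear Schr\"odinger equation in bounded domains},
J. Differential Equations \textbf{268} (2020).

\bibitem{BZZ} Z.~Brze\'zniak, J.~Zhai, and J.~Zhu, \emph{Finite time extinction
for stochastic nonlinear Schr\"odinger equations with nonlinear damping},
arXiv:2612.31819.

\bibitem{BGT} N.~Burq, P.~G\'erard, and N.~Tzvetkov, \emph{Strichartz
inequalities and the nonlinear Schr\"odinger equation on compact manifolds},
Amer. J. Math. \textbf{126} (2004).

\bibitem{CG} R.~Carles and C.~Gallo, \emph{Finite time extinction by nonlinear
damping for the Schr\"odinger equation}, Comm. Partial Differential Equations
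\textbf{36} (2011).

\bibitem{CO} R.~Carles and T.~Ozawa, \emph{Finite time extinction for nonlinear
Schr\"odinger equation in 1D and 2D}, Comm. Partial Differential Equations
\textbf{40} (2015).

\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant
Lecture Notes 10, 2003.

\bibitem{CGP} C.~Collot, P.~Germain, and E.~Pacherie, \emph{Absence of embedded
spectrum for nonlinear Schr\"odinger equations linearized around one
dimensional ground states}, arXiv:2503.02957.

\bibitem{CHS} O.~Costin, M.~Huang, and W.~Schlag, \emph{On the spectral
properties of $L_\pm$ in three dimensions}, Nonlinearity \textbf{25} (2012).

\bibitem{CMM} R.~C\^ote, Y.~Martel, and F.~Merle, \emph{Construction of
multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations},
Rev. Mat. Iberoam. \textbf{27} (2011).

\bibitem{CFKS} H.~Cycon, R.~Froese, W.~Kirsch, and B.~Simon,
\emph{Schr\"odinger operators}, Springer, 1987.

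\bibitem{Da} M.~Darwich, \emph{Blow-up for the damped $L^2$-critical nonlinear
Schr\"odinger equation}, Adv. Differential Equations \textbf{17} (2012).

\bibitem{FK} G.~Fibich and M.~Klein, \emph{Nonlinear-damping continuation of the
nonlinear Schr\"odinger equation: a numerical study}, arXiv:1107.3281.

\bibitem{Gr} M.~Grillakis, \emph{Linearized instability for nonlinear
Schr\"odinger and Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{41}
(1988).

\bibitem{HM} M.~Hamouda and M.~Majdoub, \emph{Scattering thresholds for the NLS
equation with polynomially decaying damping}, arXiv:2611.14403.

\bibitem{KS} J.~Krieger and W.~Schlag, \emph{Stable manifolds for all monic
supercritical focusing nonlinear Schr\"odinger equations in one dimension},
J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem{Kw} M.~K. Kwong, \emph{Uniqueness of positive solutions of $\Delta
u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989).

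\bibitem{LY1} D.~Li and K.~Yang, \emph{On the gap property of a linearized NLS
operator}.

\bibitem{LY2} D.~Li and K.~Yang, \emph{The linearized cubic NLS has no embedded
eigenvalue}.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the
calculus of variations. The locally compact case, I and II}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984).

\bibitem{MS} J.~Marzuola and G.~Simpson, \emph{Spectral analysis for matrix
Hamiltonian operators}, Nonlinearity \textbf{24} (2011).

\bibitem{MR} F.~Merle and P.~Rapha\"el, \emph{The blow-up dynamic and upper
bound on the blow-up rate for critical nonlinear Schr\"odinger equation}, Ann.
of Math. \textbf{161} (2005).

\bibitem{NS} K.~Nakanishi and W.~Schlag, \emph{Global dynamics above the ground
state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential
Equations \textbf{44} (2012).

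\bibitem{OgT} T.~Ogawa and Y.~Tsutsumi, \emph{Blow-up of $H^1$ solutions for the
one-dimensional nonlinear Schr\"odinger equation with critical power
nonlinearity}, Proc. Amer. Math. Soc. \textbf{111} (1991).

\bibitem{OT} M.~Ohta and G.~Todorova, \emph{Remarks on global existence and
blowup for damped nonlinear Schr\"odinger equations}, Discrete Contin. Dyn.
Syst. \textbf{23} (2009).

\bibitem{Sc} W.~Schlag, \emph{Stable manifolds for an orbitally unstable
nonlinear Schr\"odinger equation}, Ann. of Math. \textbf{169} (2009).

\bibitem{Ts} M.~Tsutsumi, \emph{Nonexistence of global solutions to the Cauchy
problem for the damped nonlinear Schr\"odinger equations}, SIAM J. Math. Anal.
\textbf{15} (1984).

\bibitem{We83} M.~I. Weinstein, \emph{Nonlinear Schr\"odinger equations and
sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983).

\bibitem{We85} M.~I. Weinstein, \emph{Modulational stability of ground states of
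nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985).

\end{thebibliography}

\end{document}
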